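\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title[Potential estimates and the critical exponent]{Potential estimates and the critical exponent for the linearized Monge-Amp\`ere equation with divergence data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
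We prove a pointwise potential estimate for the linearized Monge-Amp\`ere equation whose right-hand side is a signed measure plus the divergence of an arbitrary vector field $\F\in L^2$, assuming only $\lambda\le\det D^2u\le\Lambda$. We then show that the interior H\"older estimate with $\F\in L^q$ holds if and only if $q>q_*=\frac n2(1+1/\alpha_*)$, where $\alpha_*$ is the best exponent in Caffarelli's $C^{1,\alpha}$ estimate. A global estimate holds in the same range. In the plane we compute $\alpha_*$ and obtain $q_*=\pi/\big(2\arctan((\lambda/\Lambda)^{1/4})\big)$. In higher dimensions $q_*$ is comparable to $(\Lambda/\lambda)^{1/2}$. As an application, we find the integrability threshold for the gradient of the Green's function.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the linearized Monge-Amp\`ere equation
\begin{equation}\label{eq:main}
-L_uv:=-D_j(U^{ij}D_iv)=\mu+\dv\F
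\end{equation}
in a bounded convex domain $\Omega\subset\R^n$, $n\ge2$. Here $\mu$ is a signed Radon measure, $\F$ is a vector field, repeated indices are summed, and $U=\cof D^2u$ for a convex function $u\in C^2(\Omega)$ with
\begin{equation}\label{eq:det}
0<\lambda\le\det D^2u\le\Lambda\quad\text{in }\Omega .
\end{equation}
We write $K=\Lambda/\lambda$. For uniformly elliptic operators, $\F\in L^q$ gives a H\"older estimate precisely when $q>n$. Our aim is to find what replaces this condition under \eqref{eq:det}.

The Harnack inequality for $L_uv=0$ is due to Caffarelli and Guti\'errez \cite{CG}. Divergence data, which occur in the semigeostrophic and singular Abreu equations, were treated by Loeper \cite{Lo} for nearly constant determinant and by Le \cite{Le1,Le2} for bounded $\F$ in the plane. Wang \cite{W} and Gu and Le \cite{GL} assumed integrability of $(D^2u)^{1/2}\F$. Cui, Wang and Zhou \cite{CWZ} proved a potential estimate for \eqref{eq:main} with $\F=0$, and deduced a H\"older estimate for bounded $\F$ with $\dv\F\ge0$. Recently Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} removed the sign condition. They obtained interior and global H\"older estimates for $\F\in L^q$ when $q$ is sufficiently large in terms of $n,\lambda,\Lambda$.

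To state our results, set
\[
\delta(x,y)=u(y)-u(x)-Du(x)\cdot(y-x),\qquad S_u(x,h)=\{y\in\Omega:\delta(x,y)<h\}.
\]
Each section $S_u(x,h)\Subset\Omega$ determines a norm on $\R^n$,
\[
|\xi|_{x,h}=\sup_{y\in S_u(x,h)}|(Du(y)-Du(x))\cdot\xi| .
\]
Besides the Riesz potential $I_u^\mu$ of \cite{CWZ}, defined for $\mu\ge0$, we use an affine invariant potential of $\F$:
\begin{align*}
I_u^{\mu}(x,h_0)&=\int_0^{h_0}\frac{\mu(S_u(x,h))}{h^{n/2-1}}\frac{\mathrm dh}{h},\\
J_u^{\F}(x,h_0)&=\int_0^{h_0}\Big(\fint_{S_u(x,h)}|\F(y)|_{x,h}^2\dd y\Big)^{1/2}\frac{\mathrm dh}{h}.
\end{align*}
For $u=|x|^2/2$ the latter is $2\int_0^{\sqrt{2h_0}}(\fint_{B_r(x)}|\F|^2)^{1/2}\dd r$. A solution of \eqref{eq:main} in an open set $V$ means a weak solution in $W^{1,2}(V)$, where $\F\in L^2(V;\R^n)$ and, as in \cite{CWZ}, $\mu_\pm\in(W_0^{1,2}(V))^*$.

\begin{thm}[Potential estimate]\label{thm:pot}
Assume \eqref{eq:det}. Let $v$ solve \eqref{eq:main} in $S_u(x_0,2h_0)\Subset\Omega$, let $x_0$ be a Lebesgue point of $v$, and let $p>0$. Then
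\[
v_\pm(x_0)\le C\Big(\fint_{A}v_\pm^p\dd x\Big)^{1/p}+CI_u^{\mu_\pm}(x_0,2h_0)+CJ_u^{\F}(x_0,2h_0),
\]
where $A=S_u(x_0,h_0)\setminus\overline{S_u(x_0,h_0/2)}$ and $C=C(n,\lambda,\Lambda,p)$.
\end{thm}

The case $\F=0$ is \cite[Theorem 1.1]{CWZ}. In Theorem \ref{thm:pot}, $\dv\F$ need not have a sign or be a measure.

The new potential is accurate enough to give the exact range of $q$. Call a constant \emph{controlled} if it depends only on $n,\lambda,\Lambda,h_0$, an upper bound for $\diam\Omega$, and the exponents in the statement at hand. Call $\alpha\in(0,1]$ \emph{admissible} if $[Du]_{C^\alpha(S_u(x_0,h_0))}$ has a controlled bound whenever \eqref{eq:det} holds and $S_u(x_0,2h_0)\Subset\Omega$. Such exponents exist by Caffarelli's theorem \cite{Ca2}. Their supremum $\alpha_*$ depends only on $n$ and $K$, and we put
\begin{equation}\label{eq:qstar}
q_*=q_*(n,K)=\frac n2\Big(1+\frac1{\alpha_*}\Big)\ge n .
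\end{equation}

\begin{thm}[Sharp interior H\"older estimate]\label{thm:holder}
\leavevmode
\begin{enumerate}
\item[(i)] Assume \eqref{eq:det}, and let $q>q_*$ and $p>0$. Let $v$ solve \eqref{eq:main} in $S=S_u(x_0,2h_0)\Subset\Omega$ with $\F\in L^q(S;\R^n)$. Suppose that, for some $M\ge0$ and $\varepsilon_0>0$,
\[
|\mu|(S_u(x,h))\le Mh^{\frac n2-1+\varepsilon_0}\quad\text{whenever }S_u(x,h)\subset S .
\]
Then, with $\gamma=\gamma(n,\lambda,\Lambda,q,\varepsilon_0)\in(0,1)$ and a controlled $C$,
\[
\|v\|_{C^\gamma(S_u(x_0,h_0))}\le C\big(\|v\|_{L^p(S)}+M+\|\F\|_{L^q(S)}\big).
\]
\item[(ii)] Conversely, let $q\ge2$. Suppose that there are $\gamma=\gamma(n,\lambda,\Lambda,q)>0$ and a controlled $C$ such that
\begin{equation}\label{eq:weakH}
[v]_{C^\gamma(S_u(x_0,h_0))}\le C\big(\|v\|_{L^\infty(S)}+\|\F\|_{L^q(S)}\big)
\end{equation}
for all $u$ and $S$ as above, all bounded $\F$, and all solutions $v$ with $\mu=0$. Then $q>q_*$.
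\end{enumerate}
\end{thm}

We next evaluate the threshold.

\begin{thm}[The critical exponent]\label{thm:exp}
\leavevmode
\begin{enumerate}
\item[(i)] If $n=2$, then $\alpha_*$ is itself admissible, and
\[
1+\alpha_*=\frac{\pi}{2\arctan (K^{1/4})},\qquad q_*(2,K)=\frac{\pi}{2\arctan (K^{-1/4})}.
\]
\item[(ii)] If $n\ge3$, then $q_*(n,K)\ge\frac n2\,q_*(2,K)$, and
\[
c_nK^{1/2}\le q_*(n,K)\le C_nK^{1/2}
\]
with positive constants depending only on $n$.
\end{enumerate}
\end{thm}

In particular, the classical condition $q>n$ is insufficient as soon as $\lambda<\Lambda$, and no finite $q$ works for all $K$. Under the boundary hypotheses of \cite{CGLWZ}, no further integrability is needed at the boundary.

\begin{thm}[Global H\"older estimate]\label{thm:global}
Let $\Omega$ be uniformly convex with $\partial\Omega\in C^3$, and let $u\in C^{1,1}(\overline\Omega)\cap C^3(\Omega)$ be convex and satisfy \eqref{eq:det}, with $u|_{\partial\Omega}\in C^3$. If $q>q_*$, $\F\in L^q(\Omega;\R^n)$, and $v\in W^{1,2}_0(\Omega)$ solves $-L_uv=\dv\F$, then
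\[
\|v\|_{C^\gamma(\overline\Omega)}\le C\|\F\|_{L^q(\Omega)},
\]
where $\gamma\in(0,1)$ and $C$ depend only on $n,\lambda,\Lambda,q,\Omega$ and $\|u\|_{C^3(\partial\Omega)}$.
\end{thm}

\begin{rem}
For $n\ge3$ we determine $\alpha_*$, and hence $q_*$, only up to dimensional factors. Necessity of $q>q_*$ is proved only for the interior estimate. The exponent $\gamma$ is not optimized.
\end{rem}

The argument of \cite{CGLWZ} rests on the inequality $|Dg|^2\le\lambda^{-1}\Delta u\,U^{ij}D_igD_jg$ for the Green's function $g$, which brings in the integrability of $D^2u$. In the plane the best Hessian exponent is $P=(\sqrt K+1)/(\sqrt K-1)$, by Lu, Yan, Yu and Zhou \cite{LYYZ}. Combining it with an energy bound through H\"older's inequality requires $q\ge2P/(P-1)=1+\sqrt K$, whereas $q_*(2,K)\sim\frac\pi2K^{1/4}$ for large $K$.

We use instead an $L^2$ estimate, Proposition \ref{prop:L2}, which needs no Hessian integrability. It was suggested by recent work on the stability of optimal transport, in particular the Lipschitz stability of Brenier potentials in $L^2$ with respect to the Wasserstein distance; see \cite{OA,LM,Ru,HZ}. It may be viewed as a linearized counterpart of that property for the Dirichlet problem in a section, and we prove it by an identity of Bochner--Reilly type. For Theorem \ref{thm:exp}(i) we use the classical partial Legendre transform, as do \cite{W,WZ,LYYZ}, followed by a symmetrization which reduces the problem to a subharmonic function in a sector.

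Section \ref{sec:pre} contains the facts about sections and subsolutions that we need. Theorem \ref{thm:pot} is proved in Section \ref{sec:pot}, Theorems \ref{thm:holder} and \ref{thm:global} in Section \ref{sec:holder}, and Theorem \ref{thm:exp} in Section \ref{sec:exp}. The last section treats the Green's function.

\section{Preliminaries}\label{sec:pre}

We write $\rho=\det D^2u$, so that $L_u\delta(x,\cdot)=n\rho$. When the center is understood, $S_h$ stands for $S_u(x_0,h)$.

For a fixed $u$, the matrix $U$ is continuous, divergence free and locally uniformly elliptic. We use this only qualitatively. Dirichlet problems in compactly contained sections are uniquely solvable, and the weak and strong maximum principles hold. Solutions with bounded density $\mu$ and $\F\in L^q$, $q>n$, are continuous, up to the boundary if they vanish there. If moreover $\F=0$, they lie in $W^{2,n}_{\rm loc}$ and $L_uv=U^{ij}D_{ij}v$. See \cite[Chapter 8 and Corollary 9.18]{GT}.

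\subsection{Sections}
The following properties are standard; see \cite[Chapter 3]{Gu} and \cite[Chapter 5]{Le3}.

\begin{lem}\label{lem:sec}
Assume \eqref{eq:det} and $S_u(x_0,2h_0)\Subset\Omega$. There are positive constants $c,C,p_1,\sigma$ and $\eta<1/2$, depending only on $n,\lambda,\Lambda$, and controlled constants $c',C'>0$, such that the following hold.
\begin{enumerate}
\item[(i)] For $h\le2h_0$, we have $ch^{n/2}\le|S_h|\le Ch^{n/2}$ and $x_0-c(S_h-x_0)\subset S_h$.
\item[(ii)] Let $h\le h_0$. If $x\in S_h$, then $S_u(x,2\eta h)\subset S_{3h/2}$. If $3/4\le s<s'\le1$ and $x\in\partial S_{sh}$, then $S_u(x,c(s'-s)^{p_1}h)\subset S_{s'h}\setminus\overline{S_{h/2}}$.
\item[(iii)] $|Du-Du(x_0)|\le C'$ in $S_{h_0}$, and $B_{c'h}(x_0)\subset S_h\subset B_{C'h^\sigma}(x_0)$ for $h\le h_0$.
\end{enumerate}
\end{lem}

The width of a convex set is the least distance between two parallel hyperplanes enclosing it.

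\begin{lem}\label{lem:adm}
Let $\alpha\in(0,1]$ and $\beta=\alpha/(1+\alpha)$. The following are equivalent, where \textup{(b)} and \textup{(c)} are required with controlled constants whenever \eqref{eq:det} holds, $S_u(x_0,2h_0)\Subset\Omega$ and $h\le h_0$.
\begin{enumerate}
\item[(a)] $\alpha$ is admissible.
\item[(b)] $|Du-Du(x_0)|\le Ch^\beta$ in $S_h$.
\item[(c)] $\wid(S_h)\ge ch^{1-\beta}$.
\end{enumerate}
In particular, the supremum of such $\beta$ is $n/(2q_*)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sec}(iii), only small $h$ matter. Assume (a). Let $y\in S_h$, $\xi=Du(y)-Du(x_0)\ne0$ and $t=h^{1/(1+\alpha)}$. For small $h$ we have $\overline{B_t(y)}\subset S_{h_0}$, so
\[
0\le\delta(x_0,y-t\xi/|\xi|)\le h-t|\xi|+Ct^{1+\alpha}.
\]
This gives (b). If (b) holds and $y\in\partial S_h$, then convexity gives $h\le|Du(y)-Du(x_0)|\,|y-x_0|$, and (c) follows.

Assume (c). By Lemma \ref{lem:sec}(i), $S_h$ contains the ball about $x_0$ of radius $c\wid(S_h)$. Hence $\delta(x_0,y)\le C|y-x_0|^{1+\alpha}$ for $|y-x_0|\le c$. Applying this to $S_u(x,2\eta h_0)$, we may replace $x_0$ by any $x\in S_{h_0}$. If $x,x'\in S_{h_0}$ and $r=|x-x'|$ is small, the tangent planes at $x$ and $x'$ therefore differ by at most $Cr^{1+\alpha}$ on $B_r(x)$. Thus $|Du(x)-Du(x')|\le Cr^\alpha$, which is (a).
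\end{proof}

\subsection{The homogeneous equation}
Assume \eqref{eq:det}. By the Harnack inequality \cite{CG} (see also \cite[Chapter 12]{Le3}), there is $\vartheta=\vartheta(n,\lambda,\Lambda)<1$ such that
\begin{equation}\label{eq:CG}
\osc_{S_h}w\le\vartheta\osc_{S_{2h}}w\qquad\text{if }L_uw=0\text{ in }S_{2h}\Subset\Omega .
\end{equation}
We also need the local maximum principle. It is known (compare \cite[Section 2]{CWZ}), and we include a proof of the form used here.

\begin{lem}[Local boundedness]\label{lem:lb}
Assume \eqref{eq:det} and $S_{2h}\Subset\Omega$. Let $w\in W^{1,2}(S_h)$ satisfy $L_uw\ge0$, and let $A=S_h\setminus\overline{S_{h/2}}$. Then $|A|\ge c(n,\lambda,\Lambda)|S_h|$, and for every $p>0$,
\[
\sup_{S_{h/2}}w\le C(n,\lambda,\Lambda,p)\Big(\fint_Aw_+^p\dd x\Big)^{1/p}.
\]
\end{lem}

\begin{proof}
The bound on $|A|$ follows from Lemma \ref{lem:sec}(i),(ii). We may take $p\le1$. Mollify the nonnegative distribution $\dv(UDw)$, and solve the Dirichlet problem in $S_{15h/16}$ with this right-hand side and boundary values $w$. The solutions converge to $w$ in $W^{1,2}$. Since the argument below takes place in $\overline{S_{7h/8}}$, we may assume $w\in W^{2,n}_{\rm loc}$.

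Put $\Phi(s)=\sup_{S_{sh}}w_+$, and let $3/4\le s<s'\le7/8$. Suppose that $a:=\Phi(s)>\frac45\Phi(s')$. By the maximum principle, $w(x)=a$ for some $x\in\partial S_{sh}$. With $t=c(s'-s)^{p_1}h$, the section $T=S_u(x,t)$ lies in $A\cap S_{s'h}$. The function
\[
\psi=\delta(x,\cdot)-t+\frac{2t}a\Big(\frac54a-w\Big)
\]
satisfies $\psi\ge0$ on $\partial T$, $\psi(x)=-t/2$ and $U^{ij}D_{ij}\psi\le n\rho$. So $\det D^2\psi\le\Lambda$ wherever $D^2\psi\ge0$. Also $w>3a/4$ wherever $\psi<0$. The Aleksandrov--Bakelman--Pucci estimate, applied after John normalization of $T$, gives
\[
t^n\le C|T|\,|T\cap\{w>3a/4\}|\le Ct^{n/2}a^{-p}\int_Tw_+^p\dd x .
\]
Thus in all cases
\[
\Phi(s)\le\frac45\Phi(s')+C(s'-s)^{-\frac{np_1}{2p}}\Big(\fint_Aw_+^p\dd x\Big)^{1/p}.
\]
The usual iteration \cite[Lemma 4.3]{HL} absorbs the first term on the right.
\end{proof}

\section{Potential estimate}\label{sec:pot}

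The first two results of this section use no bounds on the determinant. Subscripts on $u$ and $\phi$ denote derivatives.

\begin{lem}\label{lem:key}
Let $S$ be a smooth bounded convex domain. Let $u,\phi\in C^\infty(\overline S)$ vanish on $\partial S$, with $D^2u>0$ on $\overline S$. Then for every $e\in\R^n$,
\[
\int_S\phi_e^2\,\rho\dd x\le9\sup_S u_e^2\int_S\frac{(L_u\phi)^2}{\rho}\dd x .
\]
\end{lem}

\begin{proof}
Scale $e\ne0$ so that $\sup_S|u_e|=1$. Set
\[
f=\rho^{-1}L_u\phi,\qquad N=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\cof(D^2u+tD^2\phi).
\]
The matrix $N$ is symmetric and divergence free. Differentiating the identity $(\cof B)B=(\det B)I$ along $B=D^2u+tD^2\phi$ gives
\begin{equation}\label{eq:N1}
N^{ij}u_{ik}+U^{ij}\phi_{ik}=\rho f\,\delta_{jk}.
\end{equation}
The matrix $H=(D^2u)^{-1/2}D^2\phi\,(D^2u)^{-1/2}$ is symmetric with trace $f$, so
\begin{equation}\label{eq:N2}
N^{ij}\phi_{ij}=\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\rho\det(I+tH)=\rho\big(f^2-\tr (H^2)\big)\le\rho f^2 .
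\end{equation}
Consider the vector field
\[
Y^i=(3-u_e^2)N^{ij}\phi_j-2u_e\phi_eU^{ij}\phi_j .
\]
Using $U^{ij}u_{ie}\phi_j=\rho\phi_e$, and then \eqref{eq:N1} and \eqref{eq:N2}, we find
\begin{align*}
\dv Y&=(3-u_e^2)N^{ij}\phi_{ij}-2u_e(N^{ij}u_{ie}+U^{ij}\phi_{ie})\phi_j-2\rho\phi_e^2-2\rho fu_e\phi_e\\
&\le\rho\big(3f^2+4|f||\phi_e|-2\phi_e^2\big).
\end{align*}

We claim that the flux of $Y$ through $\partial S$ is nonnegative. Near $\partial S$ write $\phi=\omega u$ with $\omega$ smooth. On $\partial S$ we have $D\phi=\omega Du$, and $D^2\phi=\omega D^2u$ as quadratic forms on the tangent space. For a unit vector $\nu$, the number $(\cof B)\nu\cdot\nu$ is the determinant of the quadratic form $B$ restricted to $\nu^\perp$. Hence $N^{ij}u_iu_j=(n-1)\omega U^{ij}u_iu_j$ on $\partial S$, and there
\[
Y\cdot Du=\omega^2U^{ij}u_iu_j\big[(n-1)(3-u_e^2)-2u_e^2\big]\ge0 .
\]
Since $Du$ is an outer normal, the claim follows. With norms in $L^2(\rho\dd x)$, the divergence theorem gives $2\|\phi_e\|^2\le3\|f\|^2+4\|f\|\|\phi_e\|$. Therefore $\|\phi_e\|\le3\|f\|$.
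\end{proof}

\begin{prop}[$L^2$ estimate]\label{prop:L2}
Let $u\in C^2(\Omega)$ with $D^2u>0$, and let $S=S_u(x_0,h)\Subset\Omega$. If $z\in W_0^{1,2}(S)$ solves $-L_uz=\dv\F$, then
\[
\int_Sz^2\rho\dd x\le9n^2\int_S\frac{|\F|_{x_0,h}^2}{\rho}\dd x .
\]
\end{prop}

\begin{proof}
Replace $u$ by $\delta(x_0,\cdot)-h$, so that $|e|_{x_0,h}=\sup_S|u_e|$. Choose unit vectors $e_1,\dots,e_n$ for this norm which maximize $|\det(e_1,\dots,e_n)|$. By Cramer's rule, $\F=\sum_kF^ke_k$ with $|F^k|\le|\F|_{x_0,h}$.

Suppose first that $u$ is smooth. Given $f\in C_c^\infty(S)$, let $\phi\in C^\infty(\overline S)$ solve $-L_u\phi=\rho f$ with zero boundary values. Then $\int_Szf\rho=-\sum_k\int_SF^k\phi_{e_k}$. Lemma \ref{lem:key} and duality give
\begin{equation}\label{eq:dual}
\Big(\int_Sz^2\rho\dd x\Big)^{1/2}\le3\sum_{k=1}^n\sup_S|u_{e_k}|\Big(\int_S\frac{|F^k|^2}\rho\dd x\Big)^{1/2}.
\end{equation}
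This inequality holds for any basis, and for our basis it implies the assertion.

In general let $u^\epsilon\ge u$ be the mollifications of $u$ by a radial kernel. They converge to $u$ in $C^2(\overline S)$, and the smooth convex domains $S^\epsilon=\{u^\epsilon<0\}\subset S$ exhaust $S$. Let $z^\epsilon\in W^{1,2}_0(S^\epsilon)$ solve $-L_{u^\epsilon}z^\epsilon=\dv\F$. Extended by zero, these functions are bounded in $W^{1,2}_0(S)$, and by uniqueness they converge weakly to $z$. So \eqref{eq:dual} passes to the limit.
\end{proof}

\begin{cor}\label{cor:L1}
Assume \eqref{eq:det}. If $S=S_u(x_0,h)\Subset\Omega$ and $z\in W^{1,2}_0(S)$ solves \eqref{eq:main}, then
\[
\fint_S|z|\dd x\le C(n,\lambda,\Lambda)\Big[h^{1-\frac n2}|\mu|(S)+\Big(\fint_S|\F|^2_{x_0,h}\dd x\Big)^{1/2}\Big].
\]
\end{cor}

\begin{proof}
By linearity and Proposition \ref{prop:L2}, it suffices to consider $\F=0$ and $\mu\ge0$. Then $z\ge0$, and testing with $h-\delta(x_0,\cdot)$ gives $n\int_Sz\rho\le h\mu(S)$.
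\end{proof}

We now sum over dyadic scales, in the spirit of the comparison arguments in \cite{DM}.

\begin{proof}[Proof of Theorem \ref{thm:pot}]
It suffices to treat $v_+$ and $p\le1$. Let $h_k=2^{-k}h_0$, $T_k=S_u(x_0,h_k)$ and
\[
a_k=h_k^{1-\frac n2}\mu_+(T_k)+\Big(\fint_{T_k}|\F|_{x_0,h_k}^2\dd x\Big)^{1/2}.
\]
The sections and the norms $|\cdot|_{x_0,h}$ increase with $h$. Integrating over $h_k\le h\le2h_k$ and using Lemma \ref{lem:sec}(i), we get
\[
\sum_{k\ge0}a_k\le CI_u^{\mu_+}(x_0,2h_0)+CJ_u^\F(x_0,2h_0).
\]
We may assume that the right-hand side is finite.

Let $z_k\in W_0^{1,2}(T_k)$ solve $-L_uz_k=\mu_++\dv\F$. By Corollary \ref{cor:L1}, $\fint_{T_k}|z_k|\le Ca_k$. We have $L_u(z_k-z_{k+1})=0$ in $T_{k+1}$ and $L_u(v-z_0)=\mu_-\ge0$ in $T_0$. Hence Lemma \ref{lem:lb} gives
\[
\sup_{T_{k+2}}|z_k-z_{k+1}|\le C(a_k+a_{k+1}),\qquad
\sup_{T_1}(v-z_0)\le C\Big(\fint_Av_+^p\Big)^{1/p}+Ca_0 .
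\]
Average the identity $v=(v-z_0)+\sum_{k<j}(z_k-z_{k+1})+z_j$ over $T_{j+1}$ to obtain
\[
\fint_{T_{j+1}}v\dd x\le C\Big(\fint_Av_+^p\dd x\Big)^{1/p}+C\sum_{k=0}^ja_k .
\]
Since $D^2u(x_0)>0$, the sets $T_j$ shrink to $x_0$ with bounded eccentricity. The left-hand side therefore tends to $v(x_0)$.
\end{proof}

\section{H\"older regularity}\label{sec:holder}

\subsection{The interior estimate}

\begin{proof}[Proof of Theorem \ref{thm:holder}(i)]
Since $q>q_*$, we can fix $\beta>n/(2q)$ for which Lemma \ref{lem:adm}(b) holds. Put
\[
\tau=\min\Big\{\varepsilon_0,\beta-\frac n{2q}\Big\}>0,\qquad E=M+\|\F\|_{L^q(S)},\qquad h_1=\eta h_0 .
\]
Let $x\in S_u(x_0,h_0)$, $h\le h_1$ and $y\in S_u(x,h)$. By Lemma \ref{lem:sec}(ii), $S_u(x,2h_1)$ and $S_u(y,2\eta h_1)$ are compactly contained in $S$, and $S_u(y,\eta h)\subset S_u(x,2h)$. For $t\le\eta h_1$, Lemma \ref{lem:adm}(b) and H\"older's inequality give
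\begin{equation}\label{eq:Fdecay}
\Big(\fint_{S_u(y,t)}|\F|_{y,t}^2\Big)^{1/2}\le Ct^{\beta-\frac n{2q}}\|\F\|_{L^q(S)} .
\end{equation}
If $y=x$, this holds for all $t\le h_1$. It follows that $I_u^{|\mu|}(y,\eta h)+J_u^\F(y,\eta h)\le CEh^\tau$. By Theorem \ref{thm:pot}, every solution $\tilde v$ of \eqref{eq:main} in $S_u(x,2h)$ satisfies, for any $p>0$,
\begin{equation}\label{eq:sup}
\|\tilde v\|_{L^\infty(S_u(x,h))}\le C\Big(\fint_{S_u(x,2h)}|\tilde v|^p\Big)^{1/p}+CEh^\tau .
\end{equation}
In particular, $|v|\le C(\|v\|_{L^p(S)}+E)$ in $S_u(x,h_1)$.

For $h\le h_1/2$, let $z\in W_0^{1,2}(S_u(x,2h))$ solve \eqref{eq:main}. Corollary \ref{cor:L1}, \eqref{eq:Fdecay}, and \eqref{eq:sup} with $p=1$ show that $|z|\le CEh^\tau$ in $S_u(x,h)$. The function $v-z$ solves the homogeneous equation with boundary values $v$. So \eqref{eq:CG} and the maximum principle give
\[
\osc_{S_u(x,h)}v\le\vartheta\osc_{S_u(x,2h)}v+CEh^\tau .
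\]
By iteration \cite[Lemma 8.23]{GT}, $\osc_{S_u(x,h)}v\le C(\|v\|_{L^p(S)}+E)h^\gamma$ for $h\le h_1$, with $\gamma=\gamma(\vartheta,\tau)\in(0,1)$. Since $S_u(x,h)\supset B_{ch}(x)$, the estimate follows.
\end{proof}

\subsection{Necessity of the condition $q>q_*$}
The next lemma shows that a thin section forces a large oscillation.

\begin{lem}\label{lem:lower}
Assume \eqref{eq:det} and $S_{2h_0}\Subset\Omega$, and let $h\le h_0/2$. There is a vector field $\F_h$ with $|\F_h|\le\chi_{S_h}$ such that the solution $v\in W^{1,2}_0(S_{h_0})$ of $-L_uv=\dv\F_h$ satisfies
\[
\osc_{S_h}v\ge\frac{h}{n(n+1)\Lambda\wid(S_h)} .
\]
\end{lem}

\begin{proof}
Let $\phi=h-\delta(x_0,\cdot)$ and $\F_h=-\chi_{S_h}D\phi/|D\phi|$. Let $z\in W^{1,2}_0(S_h)$ solve $-L_uz=\dv\F_h$. We test with $\phi$, apply the one-dimensional Poincar\'e inequality in the thinnest direction of $S_h$, and use the concavity of $\phi$:
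\[
n\int_{S_h}z\rho=\int_{S_h}|D\phi|\ge\frac1{\wid(S_h)}\int_{S_h}\phi\ge\frac{h|S_h|}{(n+1)\wid(S_h)} .
\]
By the maximum principle, $v-z\ge\inf_{S_h}v$ in $S_h$. Hence $z\le\osc_{S_h}v$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}(ii)]
Take any $u$ satisfying \eqref{eq:det} and any $S_{2h_0}\Subset\Omega$, and let $v$ be as in Lemma \ref{lem:lower}. Let $h\le t\le h_0/2$. Using \eqref{eq:weakH} with $h_0/2$ in place of $h_0$, and Lemma \ref{lem:sec}(iii), we get
\begin{equation}\label{eq:osct}
\osc_{S_t}v\le Ct^{\sigma\gamma}\big(\|v\|_{L^\infty(S_{h_0})}+h^{\frac n{2q}}\big).
\end{equation}
Proposition \ref{prop:L2} gives $\|v\|_{L^2}\le C\|\F_h\|_{L^2}\le Ch^{n/(2q)}$. Since $L_uv=0$ outside $\overline{S_t}$,
\[
\|v\|_{L^\infty(S_{h_0})}=\sup_{S_t}|v|\le\osc_{S_t}v+C|S_t|^{-1/2}h^{\frac n{2q}} .
\]
Fixing a small controlled $t$ and absorbing, we obtain $\|v\|_{L^\infty}\le Ch^{n/(2q)}$ for all small $h$. Now \eqref{eq:osct} with $t=h$, together with Lemma \ref{lem:lower}, gives
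\[
\wid(S_h)\ge ch^{1-\beta},\qquad\beta=\frac n{2q}+\sigma\gamma .
\]
Taking $u$ quadratic shows that $\beta\le1/2$. Lemma \ref{lem:adm} then yields $\beta\le n/(2q_*)$, so $q>q_*$.
\end{proof}

\subsection{The global estimate}
In this subsection the hypotheses and the dependence of constants are those of Theorem \ref{thm:global}. As $u\in C^{1,1}(\overline\Omega)$, the qualitative facts of Section \ref{sec:pre} apply in all of $\Omega$. Let $d=\dist(\cdot,\partial\Omega)$, and let $\bar h(y)$ be the supremum of the $h$ with $S_u(y,h)\Subset\Omega$.

We use the following consequences of Savin's localization theorem \cite{S1,S2}. They hold for each $\epsilon\in(0,1)$, with constants depending also on $\epsilon$.
\begin{enumerate}
\item[(B1)] For $z\in\partial\Omega$ and $x\in\overline\Omega$, $c|x-z|^{2+\epsilon}\le\delta(z,x)\le C|x-z|^{2-\epsilon}$. If also $x\in\partial\Omega$, then $\delta(z,x)\le C|x-z|^2$.
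\item[(B2)] For $y\in\Omega$, $\bar h(y)$ is comparable to $d(y)^2$. There is a matrix $A_y$ with $\det A_y=1$ and $\|A_y\|+\|A_y^{-1}\|\le Cd(y)^{-\epsilon}$ such that
\[
B_c\subset\bar h(y)^{-1/2}A_y\big(S_u(y,\bar h(y))-y\big)\subset B_C .
\]
\end{enumerate}
Let $\mathcal Gf\in W_0^{1,2}(\Omega)$ solve $-L_u(\mathcal Gf)=f$, and extend $\mathcal G$ to all measurable $f\ge0$ by monotone convergence. The maximum principle of Le and Nguyen \cite{LN} states that
\begin{equation}\label{eq:LN}
\|\mathcal Gf\|_{L^\infty(\Omega)}\le C_r\|f\|_{L^r(\Omega)}\qquad\text{for }r>n/2 .
\end{equation}

\begin{lem}\label{lem:barrier}
For every $a\in(0,2)$ there are $\theta,C>0$ such that $\mathcal G(d^{-a})\le Cd^\theta$.
\end{lem}

\begin{proof}
Fix a boundary point, and choose coordinates in which it is the origin and $\Omega\subset\{x_n>0\}$. By (B1) and uniform convexity, $\delta(0,x)\le Cx_n$ on $\partial\Omega$. So $n\lambda\,\mathcal G1\le Cx_n-\delta(0,x)$ by comparison. As the boundary point is arbitrary, $\mathcal G1\le Cd$.

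For $r\le\diam\Omega$, the function $w=\mathcal G\chi_{\{d<r\}}$ attains its maximum at a point $y$ with $d(y)\le r$. Use the above coordinates at a boundary point nearest to $y$. Adapting a barrier from \cite{LS}, set
\[
\psi=\delta(0,x)+\tau(r^2-|x'|^2)+C_1\tau^{1-n}x_n(2r-x_n),\qquad\tau=cr^\epsilon .
\]
By (B1), $\psi\ge0$ in $\Omega\cap\{x_n<2r\}$. By the arithmetic-geometric mean inequality,
\[
L_u\psi\le n\Lambda-2n(\lambda^{n-1}C_1)^{1/n}\le-1
\]
if $C_1$ is large. Hence $w\le\psi+w(y)x_n/(2r)$ in $\Omega\cap\{x_n<2r\}$. Evaluating at $y$ gives $w(y)\le2\psi(y)\le Cr^{2-n\epsilon}$. Summing over $r=2^{-k}\diam\Omega$, $k\ge0$, we find
\[
\mathcal G(d^{-a})\le C\sum_rr^{-a}\min\{r^{2-n\epsilon},d\}\le Cd^\theta\sum_rr^{(2-n\epsilon)(1-\theta)-a}.
\]
The last series converges when $\epsilon$ and $\theta$ are small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We may assume $q<\infty$ and $\|\F\|_{L^q}=1$. Fix $s\in(2,2q/n)$ and let $s'=s/(s-1)<2$. Choose $\epsilon<1-n/q$ so small that $a:=(1+(2n+1)\epsilon)s'<2$.

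\emph{Step 1: Localization.} For $y\in\Omega$, the change of variables in (B2) transforms the equation into one of the same form, with potential $\delta(y,\cdot)/\bar h(y)$ satisfying \eqref{eq:det}. The new vector field is $\bar h(y)^{1/2}A_y\F$. Its $L^q$ norm in the new variables is at most $Cd(y)^{1-\epsilon-n/q}$ times that of $\F$. Moreover, if $x\in S_u(y,\bar h(y)/4)$, then $y-c(x-y)$ and $y+(1+c)(x-y)$ lie in $\Omega$, by Lemma \ref{lem:sec} in the new variables. Since $d$ is concave, $d(x)$ is comparable to $d(y)$.

By subdividing a Whitney decomposition, partition $\Omega$ into cubes $Q_i$ with centers $y_i$ and sides comparable to $d_i^{1+\epsilon}$, where $d_i=d(y_i)$. By (B2), we can arrange that $Q_i\subset S_u(y_i,t_i)$ with $t_i=\bar h(y_i)/16$. Put $T_i=S_u(y_i,4t_i)$. If $x\in T_i$, then $d_i$ is comparable to $d(x)$ and $Q_i\subset B_{Cd(x)^{1-\epsilon}}(x)$. Hence $x$ belongs to at most $Cd(x)^{-2n\epsilon}$ of the $T_i$.

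\emph{Step 2: One cube.} Let $v_i\in W_0^{1,2}(\Omega)$ and $z_i\in W_0^{1,2}(T_i)$ be the solutions with right-hand side $\dv(\chi_{Q_i}\F)$. In the new variables, Proposition \ref{prop:L2} and Theorem \ref{thm:holder}(i) give
\[
|z_i|\le b_i:=Cd_i^{1-\epsilon-n/q}\|\F\|_{L^q(Q_i)}\quad\text{in }S_u(y_i,2t_i).
\]
By the maximum principle, $|z_i|\le\phi_i:=b_i(4-\delta(y_i,\cdot)/t_i)$ in all of $T_i$. Let $f_i=nb_it_i^{-1}\rho\chi_{T_i}$, which equals $-L_u\phi_i$ in $T_i$.

We claim that $|v_i|\le\mathcal Gf_i$. Suppose that $W=\mathcal Gf_i\pm v_i$ has a negative minimum. The function $W$ vanishes on $\partial\Omega$ and is a supersolution in the connected set $\Omega\setminus\overline{Q_i}$. By the strong maximum principle, $W>\min W$ outside $T_i$. In $T_i$ the function $W-(\phi_i\pm z_i)$ solves the homogeneous equation, so
\[
W\ge W-(\phi_i\pm z_i)\ge\min_{\partial T_i}W>\min W .
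\]
This contradiction proves the claim.

\emph{Step 3: Summation.} Let $g=\big(\sum_id_i^{-n}\|\F\|^q_{L^q(Q_i)}\chi_{T_i}\big)^{1/q}$. Then $\|g\|_{L^q}\le C$, and by Step 1, $\sum_if_i\le Cd^{-1-(2n+1)\epsilon}g$. We have $v=\sum_iv_i$ in $W^{1,2}_0(\Omega)$. H\"older's inequality for the positive operator $\mathcal G$, Lemma \ref{lem:barrier}, and \eqref{eq:LN} with $r=q/s$ now give
\begin{equation}\label{eq:bdry}
|v|\le C\big(\mathcal G(d^{-a})\big)^{1/s'}\big(\mathcal G(g^s)\big)^{1/s}\le Cd^{\theta/s'} .
\end{equation}
If $|x-y|\le cd(y)^4$, then Theorem \ref{thm:holder}(i) in the new variables gives
\[
|v(x)-v(y)|\le C\big(|x-y|\,d(y)^{-1-\epsilon}\big)^\gamma\le C|x-y|^{\gamma/2}.
\]
Otherwise $d(x)+d(y)\le C|x-y|^{1/4}$, and \eqref{eq:bdry} gives $|v(x)-v(y)|\le C|x-y|^{\theta/(4s')}$.
\end{proof}

\section{The critical exponent}\label{sec:exp}

Upper bounds for $\alpha_*$ will come from the following observation. We apply it to functions with an anisotropic homogeneity, of the kind introduced by X.-J. Wang \cite{Wx}.

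\begin{lem}\label{lem:test}
Let $u_\epsilon\in C^2(\R^n)$ be even convex functions satisfying \eqref{eq:det}. Suppose that they converge locally uniformly to a function $u_0$ with $u_0(0)=0$ and bounded sublevel sets. If $\alpha$ is admissible, then $u_0(x)\le C|x|^{1+\alpha}$ near the origin.
\end{lem}

\begin{proof}
Take $\Omega=\{u_0<3\}$. We have $Du_\epsilon(0)=0$. For small $\epsilon$, $S_{u_\epsilon}(0,2)\Subset\Omega$ and $S_{u_\epsilon}(0,1)$ contains a fixed ball about the origin. There $u_\epsilon-u_\epsilon(0)\le C|x|^{1+\alpha}$ uniformly in $\epsilon$.
\end{proof}

\subsection{Dimension two}

\begin{proof}[Proof of Theorem \ref{thm:exp}(i)]
Multiplying $u$ by a constant, we may assume $\lambda=\kappa^{-2}$ and $\Lambda=\kappa^2$, where $\kappa=K^{1/4}$. Let
\[
m=\frac\pi{2\arctan\kappa}\in(1,2].
\]

\emph{Step 1: $m-1$ is admissible.} Assume $x_0=0$, $u(0)=0$, $Du(0)=0$ and $S_{2h_0}\Subset\Omega$. By Lemma \ref{lem:sec}(iii), there is a controlled $r_0>0$ with $\overline{B_{r_0}}\subset S_{h_0/4}$ and $r_0\diam\Omega\le h_0/4$. For $|s|,|t|\le r_0$ define
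\[
g(s,t)=\min\{u(s,x_2)-tx_2:(s,x_2)\in\overline{S_{h_0}}\}.
\]
The quantity being minimized is at most $h_0/4$ at $x_2=0$ and at least $3h_0/4$ at the endpoints. So the minimum is attained at a unique interior point, and $|g|\le h_0/4$. By the implicit function theorem, $g\in C^2$, with $g_{tt}=-1/u_{22}$ and $g_{ss}=\rho/u_{22}$. Therefore
\begin{equation}\label{eq:cone}
\kappa^2g_{ss}+g_{tt}\ge0\ge g_{ss}+\kappa^2g_{tt}.
\end{equation}
Thus both $g(s,t)$ and $-g(t,s)$ are subsolutions of $\kappa^2\partial_s^2+\partial_t^2$. So is
\[
V(s,t)=\sum_{i,j\in\{-1,1\}}\big[g(is,jt)-g(jt,is)\big].
\]
Moreover, $V\le2h_0$, and $V=0$ on $|s|=|t|$.

The function $V$ is subharmonic in the variable $s+\mathrm i\kappa t$. The map $\zeta=((s+\mathrm i\kappa t)/r_0)^m$ is conformal in this variable, and takes $\{|t|<s,\ |s+\mathrm i\kappa t|<r_0\}$ onto the right half of the unit disc. At a real point $\zeta\in(0,1)$, the semicircle has harmonic measure $\frac4\pi\arctan\zeta$. Hence
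\[
V(s,0)\le\frac{8h_0}\pi\Big(\frac s{r_0}\Big)^m\qquad\text{for }0<s<r_0 .
\]
Since $g(\cdot,0)\ge0\ge g(0,\cdot)$, we also have $V(s,0)\ge2g(s,0)$. It follows that $\min_{x_2}u(s,x_2)\le Cs^m$. So for small $h$, the section $S_h$ contains both the origin and a point with $x_1\ge ch^{1/m}$. The direction of the $x_1$-axis was arbitrary, so $\wid(S_h)\ge ch^{1/m}$. By Lemma \ref{lem:adm}, $m-1$ is admissible.

\emph{Step 2: No larger exponent is admissible.} Define
\[
g_0(s,t)=\begin{cases}\phantom{-}\operatorname{Re}\,(|s|+\mathrm i\kappa t)^m,&|t|\le|s|,\\ -\operatorname{Re}\,(|t|+\mathrm i\kappa s)^m,&|s|\le|t|.\end{cases}
\]
The two expressions vanish on the diagonals and are odd reflections of each other across them. Hence $g_0\in C^1\cap W^{2,1}_{\rm loc}(\R^2)$. In $\{|t|<|s|\}$ we have
\[
(g_0)_{ss}=m(m-1)\operatorname{Re}\,(|s|+\mathrm i\kappa t)^{m-2}>0,\qquad(g_0)_{tt}=-\kappa^2(g_0)_{ss},
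\]
where positivity follows from $(2-m)\arctan\kappa<\pi/2$. By symmetry, in $\{|s|<|t|\}$ we have $(g_0)_{ss}=-\kappa^2(g_0)_{tt}>0$. So $g_0$ satisfies \eqref{eq:cone} and $g_{ss}>0>g_{tt}$ almost everywhere. These conditions are linear, and hold everywhere for the radial mollifications $g_\epsilon$ of $g_0$.

For $\epsilon\in[0,1]$ put
\[
u_\epsilon(x_1,x_2)=\max_{t\in\R}\{g_\epsilon(x_1,t)+tx_2\}.
\]
For bounded $s$ we have $g_\epsilon(s,t)\le C-c|t|^m$, uniformly in $\epsilon$. So the maximum is attained, and $u_\epsilon\to u_0$ locally uniformly. For $\epsilon>0$, the function $u_\epsilon$ is smooth, even and convex, with
\[
\det D^2u_\epsilon=-(g_\epsilon)_{ss}/(g_\epsilon)_{tt}\in[\kappa^{-2},\kappa^2].
\]
The limit $u_0$ is even in each variable, with $u_0(x_1,0)=|x_1|^m$ and $u_0(0,x_2)=c|x_2|^{m/(m-1)}$. Its sublevel sets are therefore bounded, and Lemma \ref{lem:test} gives $\alpha_*\le m-1$.

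Thus $\alpha_*=m-1$, and $q_*=m/(m-1)=\pi/(2\arctan(1/\kappa))$.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Theorem \ref{thm:exp}(ii)]
Adding $\frac12(x_3^2+\dots+x_n^2)$ to the planar examples shows that $\alpha_*\le m-1$. This is the inequality $q_*(n,K)\ge\frac n2q_*(2,K)$.

\emph{Step 1: The upper bound.} Let $h=\delta(x,y)>0$, and suppose that $T=S_u(x,2h)\Subset\Omega$. Put $w=\delta(x,\cdot)-2h$. After an affine change of variables, $B_1\subset T\subset B_n$ and $\lambda'\le\det D^2w\le K\lambda'$ for some $\lambda'>0$. Comparison with a paraboloid in $B_1$ gives $4h\ge(\lambda')^{1/n}$. Since $n\ge3$ and $w=0$ on $\partial T$, Caffarelli's barrier estimate \cite[Lemma 1]{Ca1} gives
\[
h=|w(y)|\le C_n(K\lambda')^{1/n}\dist(y,\partial T)^{2/n}.
\]
So $\dist(y,\partial T)\ge c_nK^{-1/2}$, and by convexity $|Dw(y)|\le C_nK^{1/2}h$. Since $\delta(x,y)+\delta(y,x)=Dw(y)\cdot(y-x)$, we obtain the affine invariant inequality
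\begin{equation}\label{eq:qs}
\delta(y,x)\le\Theta\,\delta(x,y),\qquad\Theta=C_nK^{1/2}\ge1 .
\end{equation}

We now argue as Forzani and Maldonado do in \cite{FM}. Let $S_u(x_0,2h_0)\Subset\Omega$, $|e|=1$ and $\varphi(t)=\delta(x_0,x_0+te)$. By Lemma \ref{lem:sec}(ii),(iii), there is a controlled $r_0>0$ such that $\varphi(r_0)\le h_0$ and \eqref{eq:qs} applies to $x=x_0+te$, $y=x_0$ for $0<t\le r_0$. It reads $\varphi\le\Theta(t\varphi'-\varphi)$. Hence $\varphi(t)\le h_0(t/r_0)^{1+1/\Theta}$. By Lemma \ref{lem:adm}, $1/\Theta$ is admissible, so $q_*\le C_nK^{1/2}$.

\emph{Step 2: The lower bound.} The following functions imitate Pogorelov's singular solution. Write $x=(y,t)\in\R^{n-1}\times\R$. For an integer $k\ge6$ let
\[
a=\frac2n\Big(n-1+\frac1k\Big)\in\Big(\frac43,2\Big),\qquad b=a-\frac2k\in(1,2),
\]
and set
\[
Z=(\epsilon,y,t^k)\in\R^{n+1},\qquad w_\epsilon(y,t)=|Z|^a+\frac1{72}t^2|Z|^b .
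\]
For $\epsilon>0$ this function is smooth. The scaling $(\epsilon,y,t)\mapsto(r\epsilon,ry,r^{1/k}t)$ multiplies it by $r^a$. Since $na=2(n-1)+2/k$, this scaling preserves the Hessian determinant. So it suffices to examine $D^2w_\epsilon$ where $|Z|=1$, and there $|t|\le1$.

For $\xi=(\xi',\xi_n)\in\R^n$ let $E^2=|D_\xi Z|^2=|\xi'|^2+k^2t^{2k-2}\xi_n^2$. We have $0\le Z\cdot D_{\xi\xi}Z\le E^2$. For $\ell\in[1,2]$, at such points,
\[
D_{\xi\xi}|Z|^\ell=\ell E^2+\ell(\ell-2)(Z\cdot D_\xi Z)^2+\ell Z\cdot D_{\xi\xi}Z\in[\ell(\ell-1)E^2,4E^2],
\]
and $\big|D_\xi|Z|^\ell\big|\le2E$. By the product rule,
\[
\xi_n^2-16E^2\le D_{\xi\xi}(t^2|Z|^b)\le3\xi_n^2+20E^2 .
\]
As $a(a-1)\ge4/9$, we conclude that
\[
\tfrac1{72}(E^2+\xi_n^2)\le D_{\xi\xi}w_\epsilon\le5(E^2+\xi_n^2).
\]
Hence $w_\epsilon$ is convex, and $72^{-n}\le\det D^2w_\epsilon\le2\cdot5^nk^2$ in $\R^n$.

The functions $w_\epsilon$ are even and superlinear, and they decrease to $w_0$ as $\epsilon\downarrow0$. Their Legendre transforms $w_\epsilon^*$ are smooth and even, and converge locally uniformly to the superlinear function $w_0^*$, which vanishes at the origin. If $K\ge2\cdot360^nk^2$, a fixed multiple of $w^*_\epsilon$ satisfies \eqref{eq:det}. Since $w_0(0,t)=\frac{73}{72}|t|^{ka}$, we have $w_0^*(0,t)\ge c|t|^{ka/(ka-1)}$. Lemma \ref{lem:test} gives $\alpha_*\le1/(ka-1)$, so $q_*\ge nka/2\ge k$. Taking the largest allowed $k$, and using $q_*\ge n$ if there is none, we obtain $q_*\ge c_nK^{1/2}$.
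\end{proof}

\section{Application to the Green's function}

Uniform $L^{1+\epsilon}$ bounds for the gradient of the Green's function, for some small $\epsilon>0$, were proved in \cite{Le1} for $n=2$ and in \cite{CGLWZ} for $n\ge3$. The preceding results identify the threshold.

\begin{thm}
Assume \eqref{eq:det} and $S_u(x_0,2h_0)\Subset\Omega$. Let $G(\cdot,y)$ be the Green's function of $-L_u$ in $S_{h_0}$ with pole $y$, and let $r_*=q_*/(q_*-1)$. The estimate
\begin{equation}\label{eq:green}
\sup_{y\in S_{h_0/2}}\|DG(\cdot,y)\|_{L^r(S_{h_0})}\le C
\end{equation}
holds with a controlled constant if $1\le r<r_*$, and with no controlled constant if $r>r_*$. For $n=2$, $r_*=\pi/(2\arctan(K^{1/4}))$. For $n\ge3$, $r_*-1$ is comparable to $K^{-1/2}$.
\end{thm}

\begin{proof}
Let $q=r/(r-1)$. For bounded $\F$, the solution $v\in W_0^{1,2}(S_{h_0})$ of $-L_uv=\dv\F$ is $v(y)=-\int\F\cdot DG(\cdot,y)\dd x$. By duality, \eqref{eq:green} is equivalent to
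\[
\|v\|_{L^\infty(S_{h_0/2})}\le C\|\F\|_{L^q(S_{h_0})}\quad\text{for all bounded }\F .
\]
If $r<r_*$, then $q>q_*$, and this follows from Proposition \ref{prop:L2} and Theorem \ref{thm:holder}(i). Conversely, if it holds with a controlled constant, then Lemma \ref{lem:lower} gives $\wid(S_h)\ge ch^{1-n/(2q)}$. Taking $u$ quadratic shows that $q\ge n$, and then Lemma \ref{lem:adm} gives $q\ge q_*$, that is, $r\le r_*$. The statements about the size of $r_*$ follow from Theorem \ref{thm:exp}.
\end{proof}

\begin{thebibliography}{CGLWZ}

\bibitem[Ca1]{Ca1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.

\bibitem[Ca2]{Ca2} L. A. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem[CG]{CG} L. A. Caffarelli and C. E. Guti\'errez, \emph{Properties of the solutions of the linearized Monge-Amp\`ere equation}, Amer. J. Math. 119 (1997), 423--465.

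\bibitem[CGLWZ]{CGLWZ} G. Cui, C. Gu, N. Q. Le, L. Wang and B. Zhou, \emph{Global H\"older estimates for linearized Monge-Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization}, arXiv:2610.02071.

\bibitem[CWZ]{CWZ} G. Cui, L. Wang and B. Zhou, \emph{Local potential and H\"older estimates for the linearized Monge-Amp\`ere equation}, arXiv:2511.03426.

\bibitem[DM]{DM} F. Duzaar and G. Mingione, \emph{Gradient estimates via non-linear potentials}, Amer. J. Math. 133 (2011), 1093--1149.

\bibitem[FM]{FM} L. Forzani and D. Maldonado, \emph{Properties of the solutions to the Monge-Amp\`ere equation}, Nonlinear Anal. 57 (2004), 815--829.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GL]{GL} C. Gu and N. Q. Le, \emph{A Green's function approach to linearized Monge-Amp\`ere equations in divergence form and application to singular Abreu type equations}, arXiv:2511.15621.

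\bibitem[Gu]{Gu} C. E. Guti\'errez, \emph{The Monge-Amp\`ere equation}, 2nd ed., Birkh\"auser, 2016.

\bibitem[HZ]{HZ} B.-X. Han and Z.-N. Zhu, \emph{The coupled Bochner method in optimal transport}, arXiv:2611.40681.

\bibitem[HL]{HL} Q. Han and F. Lin, \emph{Elliptic partial differential equations}, 2nd ed., Amer. Math. Soc., 2011.

\bibitem[Le1]{Le1} N. Q. Le, \emph{H\"older regularity of the 2D dual semigeostrophic equations via analysis of linearized Monge-Amp\`ere equations}, Comm. Math. Phys. 360 (2018), 271--305.

\bibitem[Le2]{Le2} N. Q. Le, \emph{Global H\"older estimates for 2D linearized Monge-Amp\`ere equations with right-hand side in divergence form}, J. Math. Anal. Appl. 485 (2020), 123865.

\bibitem[Le3]{Le3} N. Q. Le, \emph{Analysis of Monge-Amp\`ere equations}, Grad. Stud. Math. 240, Amer. Math. Soc., 2024.

\bibitem[LN]{LN} N. Q. Le and T. Nguyen, \emph{Global $W^{1,p}$ estimates for solutions to the linearized Monge-Amp\`ere equations}, J. Geom. Anal. 27 (2017), 1751--1788.

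\bibitem[LS]{LS} N. Q. Le and O. Savin, \emph{Boundary regularity for solutions to the linearized Monge-Amp\`ere equations}, Arch. Ration. Mech. Anal. 210 (2013), 813--836.

\bibitem[LM]{LM} C. Letrouit and T. Manole, \emph{Sharp stability of Brenier potentials and its link to Poincar\'e inequalities}, arXiv:2610.37659.

\bibitem[Lo]{Lo} G. Loeper, \emph{On the regularity of the polar factorization for time dependent maps}, Calc. Var. Partial Differential Equations 22 (2005), 343--374.

\bibitem[LYYZ]{LYYZ} X. Lu, J. Yan, B. Yu and Y. Zhou, \emph{Sharp Hessian integrability for the planar Monge-Amp\`ere equation}, arXiv:2610.21956.

\bibitem[OA]{OA} OpenAI, \emph{Sharp one-third stability of Brenier maps}, preprint, 2026, github.com/openai/math.

\bibitem[Ru]{Ru} Y. Ruan, \emph{Sharp potential and Brenier map $W_2$-stability for log-concave sources}, arXiv:2610.39272.

\bibitem[S1]{S1} O. Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge-Amp\`ere equation}, J. Amer. Math. Soc. 26 (2013), 63--99.

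\bibitem[S2]{S2} O. Savin, \emph{Global $W^{2,p}$ estimates for the Monge-Amp\`ere equation}, Proc. Amer. Math. Soc. 141 (2013), 3573--3578.

\bibitem[W]{W} L. Wang, \emph{Interior H\"older regularity of the linearized Monge-Amp\`ere equation}, Calc. Var. Partial Differential Equations 64 (2025).

\bibitem[WZ]{WZ} L. Wang and B. Zhou, \emph{Interior $C^{1,\alpha}$ estimates for the linearized Monge-Amp\`ere equation in two dimensions}, arXiv:2608.22180.

\bibitem[Wx]{Wx} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995), 841--845.

\end{thebibliography}

\end{document}
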